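# Constant-Approximate Equilibria for Selfish Peers in General Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the network formation game of Moscibroda, Schmid, and Wattenhofer (PODC 2006). Each point of an $n$-point metric buys outgoing edges at price $\alpha$ and also pays the sum of its stretches to all other points. Pure Nash equilibria need not exist. The best approximation known in general metrics is the factor $\alpha+1$ of Berger, Friedrich, Lenzner, Machaira, and Ruff (AAAI 2025).

We show that a constant factor is always achievable. In deterministic $O(n^2\log n)$ time we compute one network that is an $(11+o(1))$-approximate equilibrium for all $\alpha>0$ simultaneously. No coalition can reduce its total cost by a larger factor, so the social cost is also within $11+o(1)$ of optimal. A second construction gives constant-approximate equilibria with maximum out-degree $\lceil n/\alpha\rceil+11$. Finally, we show that networks independent of $\alpha$ cannot achieve a factor below $3-o(1)$.

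## 1 Introduction.

Network creation games describe networks whose links are chosen by self-interested participants [BG00, FLM+03]. In a peer-to-peer overlay, each peer wants to maintain few links, and it wants its routes to be short compared with the underlying latencies. Moscibroda, Schmid, and Wattenhofer modeled this as follows.

**Definition 1.1 ([MSW06]).** Let $(P,d)$ be a metric on $n\ge2$ points and let $\alpha>0$. Each $u\in P$ chooses its outgoing edges. This produces a directed graph $G$ in which an edge $(u,v)$ has length $d(u,v)$. Writing $\deg_G$ for out-degree and $d_G$ for shortest-path distance, the cost of $u$ is
$$\mathrm{cost}_G(u)=\alpha\deg_G(u)+\mathrm{str}_G(u),\qquad \mathrm{str}_G(u)=\sum_{v\ne u}\frac{d_G(u,v)}{d(u,v)}.$$
The *social cost* is $\sum_u\mathrm{cost}_G(u)$.

The results of [MSW06] are negative. The price of anarchy is $\Theta(\min\{\alpha,n\})$, pure Nash equilibria can fail to exist even in Euclidean metrics, and deciding their existence is NP-hard. This leads to approximate notions of stability.

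**Definition 1.2.** A *deviation* of $S\subseteq P$ from $G$ is a graph $G'$ that differs from $G$ only in edges with tails in $S$. The graph $G$ is *$\beta$-group-stable* if
$$\sum_{u\in S}\mathrm{cost}_G(u)\le\beta\sum_{u\in S}\mathrm{cost}_{G'}(u)$$
for every $S$ and every deviation $G'$ of $S$. It is a *$\beta$-approximate Nash equilibrium* ($\beta$-NE) if this holds whenever $|S|=1$.

The first positive results are due to Berger et al. [BFL+25]. They study a variant with greedy routing (see also [LM26]) and note that their approximate equilibria carry over to Definition 1.1. They obtain a $5$-NE in the Euclidean plane. In general metrics they obtain an $(\alpha+1)$-NE, namely the complete graph, and to our knowledge this bound has not been improved. Approximate equilibria have also been studied in a different geometric game, with undirected edges priced by length [BFLM19, FFG+21]. These works leave the following question open.

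**Question 1.3.** Is there an absolute constant $\beta$ such that a $\beta$-NE exists for every metric and every edge price?

### 1.1 Our Results.

The answer is yes, and the network can be chosen without knowing the price.

**Theorem 1.4.** Given an $n$-point metric, a deterministic $O(n^2\log n)$-time algorithm computes a graph with at most $11n$ edges that is $\beta$-group-stable for every $\alpha>0$, where $\beta=11+O(1/\log n)$.

Taking $|S|=1$ answers Question 1.3. Taking $S=P$ shows that the social cost is at most $\beta$ times the optimum. The constant hidden in the lower-order term is absolute but large.

The graph of Theorem 1.4 may contain hubs of linear degree. Stability alone does not require them.

**Theorem 1.5.** Given an $n$-point metric and $\alpha>0$, a deterministic polynomial-time algorithm computes an $O(1)$-NE with maximum out-degree at most $\lceil n/\alpha\rceil+11$. For sufficiently large $n$, the factor is at most $90$.

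The two guarantees cannot be combined. On the uniform metric with $\alpha=n$, constant out-degree forces social cost $\Omega(n^2\log n)$, whereas a bidirected star costs $O(n^2)$.

| Metric | Factor | Further property | Reference |
|---|---|---|---|
| Euclidean | $1$ is impossible | | [MSW06] |
| Euclidean plane | $5$ | | [BFL+25] |
| General | $\alpha+1$ | | [BFL+25] |
| General | $11+o(1)$ | group-stable, independent of $\alpha$ | Theorem 1.4 |
| General | $O(1)$ | out-degree $\lceil n/\alpha\rceil+11$ | Theorem 1.5 |
| General | at least $3-o(1)$ | if independent of $\alpha$ | Theorem 1.6 |

*Table 1: Approximate pure equilibria in the game of Definition 1.1.*

Our last result limits how far the constant in Theorem 1.4 can be lowered.

**Theorem 1.6.** For all large $n$, there is an $n$-point metric on which any graph that is a $\beta$-NE for every $\alpha>0$ has $\beta\ge3-O(1/\sqrt n)$.

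We do not determine the best constant. Our routes need not be greedy, so we make no claim about the greedy-routing variant.

### 1.2 Technical Overview.

**The spanner viewpoint.** Every strategy costs at least $\alpha+n-1$. A graph of constant out-degree and stretch $H$ is therefore an $O(H)$-NE, and standard tools give $H=O(\log^2n)$. This argument cannot reach a constant, because constant out-degree forces average stretch $\Omega(\log n)$ in the uniform metric.

**Warm-up: the star.** In the uniform metric, the bidirected star is nevertheless a $2$-NE. Its center cannot drop an edge, since that edge is the only way into a leaf. This effect is familiar from [BG00, FLM+03]. It suggests that a high degree is stable if a constant fraction of the edges is indispensable.

**Creating indispensable edges.** As in compact routing [Cow01] and spanners with slack [CDG06], a few landmarks give each source constant stretch to all but its nearest targets. A low-degree spanner can serve the remaining targets. However, the spanner also makes the edges of the landmarks dispensable.

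To repair this, we divide the metric into small cells, so that one edge from a landmark serves a whole cell. Inside the cell we find an *enclave*, a set whose distance from all other points is at least proportional to its size. The landmark's edge is made the only edge entering the enclave. Nearby outsiders must then take a long detour, but the isolation of the enclave keeps their total extra stretch at $o(n)$.

It remains to connect the landmarks to one another. Near every source we find either a landmark with enough enclaves to justify these edges, or a populous cell whose points can carry one edge each. The cells come from an ordered greedy net [Ple87] and the landmarks from greedy Set Cover. Both kinds of cover also serve as representatives shared by all sources in the navigable graphs of [CZ26].

**Avoiding hubs.** For Theorem 1.5, we group the sources into polylogarithmically many types with almost identical objectives. Good responses of a type are stored on nearby helpers, each of which buys only edges it can afford. The process never deletes an edge, so it cannot cycle.

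## 2 Group-Stable Networks in Near-Quadratic Time.

### 2.1 Algorithm Description.

Let $\ell=\lceil\log_2n\rceil$ and $H=4\ell^2$. Let $B(u,\rho)$ denote the closed ball of radius $\rho$ around $u$. Whenever a construction prescribes a loop or a repeated edge, we omit it.

For an integer parameter $2\le q\le n$, let $r(u)>0$ be the least radius with $|B(u,r(u))|\ge q$, and write $B_u=B(u,r(u))$. A point $v$ is *near* $u$ if $d(u,v)<r(u)$, and *far* from $u$ otherwise. Fewer than $q$ points are near $u$. By the triangle inequality,
$$r(v)\le r(u)+d(u,v)\qquad\text{for all }u,v.\tag{2.1}$$

We need three routines.

**Low-degree spanner.** The first combines the greedy spanner [ADD+93], in the hop-counting form of [RZ04], with the standard idea of replacing stars by trees (cf. [ADM+95]).

**Lemma 2.1.** For $Y\subseteq P$, a directed graph on $Y$ with out-degree at most $7$ and stretch at most $H$ can be computed in $O(|Y|^2\ell)$ time.

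*Proof.* Scan the pairs of $Y$ by nondecreasing distance. Add a pair as an undirected edge unless it is already joined by a path of at most $2\ell$ edges. The result has stretch at most $2\ell$ and no cycle of at most $2\ell+1$ edges.

A subgraph of minimum degree at least $3$ would contain more than $2^\ell\ge n$ vertices within $\ell$ hops of any of its vertices. Hence we can delete the vertices one by one, each with at most two remaining neighbors. Call the deleted vertex a *client* of those neighbors.

For each $x$, sort its clients $y_1,\dots,y_t$ by nondecreasing distance from $x$, and put $y_0=x$. Replace the edges $\{x,y_j\}$ by the edges $\{y_{\lfloor j/2\rfloor},y_j\}$. The new path from $x$ to $y_j$ has at most $\ell$ edges, each of length at most $2d(x,y_j)$. The stretch is thus at most $4\ell^2$, and every degree is at most $1+2\cdot3=7$. Use every edge in both directions.

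To implement the scan, maintain all hop distances up to $2\ell$. Each value decreases $O(\ell)$ times, and each decrease inspects one adjacency list. Since there are at most $2|Y|$ edges, this takes $O(|Y|^2\ell)$ time. ∎

**Ordered net.** Given $\delta>0$, scan the points by nondecreasing $r(u)$. Add $u$ to $N$ unless $N$ already has a point within distance $\delta r(u)$ of $u$. The resulting *$\delta$-net* has two properties.

- **(N1)** Distinct $z,z'\in N$ satisfy $d(z,z')>\delta\max\{r(z),r(z')\}$.
- **(N2)** For every $u$, some $z\in N$ has $d(u,z)\le\delta r(u)$ and $r(z)\le r(u)$.

**Isolated sets.** The third routine supplies the enclaves.

**Lemma 2.2.** Let $0<\rho<r(z)$ and $K=B(z,\rho)$. In $O(n|K|\ell)$ time one can find a nonempty $X\subseteq K$ with
$$d(X,P\setminus X)\ge\frac{\rho\,|X|}{q\ell}.$$

*Proof.* We have $|K|<q\le n$. Maintain a partition of $P$. Initially it consists of the *outer* block $P\setminus K$ and one *inner* block for each point of $K$.

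Select a smallest inner block $X$, and return it if it satisfies the inequality. Otherwise, record a shortest edge between $X$ and $P\setminus X$, and merge $X$ into the block at the other end. Repeat.

Suppose that no block is returned. After a block is selected, it either joins the outer block or at least doubles in size. Thus each point lies in a selected block at most $\ell$ times. The recorded edges therefore have total length less than $|K|\ell\cdot\rho/(q\ell)<\rho$. At the end these edges connect $z$ to a point outside $K$, whose distance from $z$ exceeds $\rho$. This is a contradiction.

A selection of $X$ takes $O(n|X|)$ time, which gives the time bound. ∎

**The construction.** If $n<4\ell^{26}$, return the graph of Lemma 2.1 on $P$. Otherwise set
$$\delta=\ell^{-3},\qquad q=\lceil n/\ell^5\rceil,\qquad\lambda=\ell^7,$$
so that $q\ge4\lambda^3$, and run the following algorithm.

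> **Algorithm 2.1: GroupStableNetwork$(P,d)$**
>
> 1. *Cells.* Compute the $\delta$-net $N$. Assign each $v$ to a nearest net point $z(v)$, and let $C_z=\{v:z(v)=z\}$. A cell is *large* if it has at least $\lambda$ points, and *small* otherwise.
> 2. *Landmarks.* Split each $B_u$ into its points in large cells and its points in small cells. Let $Q_u$ be a part with at least $q/2$ points. Greedily compute a set $T$ that meets every $Q_u$. The landmarks are $L=\{z(t):t\in T\}$.
> 3. *Enclaves.* For each $z\in N\setminus L$, apply Lemma 2.2 with $\rho=\delta r(z)/4$ to obtain an enclave $X_z$. Its *owner* $p(z)$ is a landmark nearest to $z$. Points in no enclave are *free*.
> 4. *Gateways.* A landmark is a gateway if it owns at least $\lambda$ enclaves or its cell is large.
> 5. Return the graph $G$ with the following edges.
>    - **(a)** The graph of Lemma 2.1 on the free points, and separately on each enclave.
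>    - **(b)** An edge from each non-free point to a nearest free point.
>    - **(c)** For each enclave $X_z$, an edge from $p(z)$ to one point of $X_z$.
>    - **(d)** An edge from each point to a nearest gateway.
>    - **(e)** Edges to all landmarks from each landmark that owns at least $\lambda$ enclaves.
>    - **(f)** For each landmark $x$ with a large cell, one edge from $C_x$ to each landmark, using distinct tails.

We record some facts, which also show that the algorithm is well defined. By (N1), (N2) and (2.1),
$$d(v,z(v))\le\delta r(v)\le2\delta r(z(v)),\qquad B(z,\delta r(z)/2)\subseteq C_z.\tag{2.2}$$
In particular $X_z\subseteq C_z$. So the enclaves are disjoint, and all points in the cells of landmarks are free.

Each greedy step in Step 2 hits at least a $1/(2\ell^5)$ fraction of the remaining sets. Hence
$$|L|\le2\ell^5\ln n+1\le\lambda,$$
and a large cell has enough points for (f). Gateways exist by Lemma 2.3 below.

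### 2.2 Running Time.

Sorting the distances from every point takes $O(n^2\log n)$ time. The net, the cells and all nearest-point choices take $O(n^2)$ time. So does Step 2, if we maintain the number of remaining sets that contain each point.

The balls passed to Lemma 2.2 are disjoint, and so are the sets passed to Lemma 2.1. Each routine therefore takes $O(n^2\log n)$ time in total.

### 2.3 Bounding the Stretch.

Write $\varepsilon=1/\ell$, so that $H\delta=4\varepsilon$. If $w\in B_u$, then $r(w)\le2r(u)$ by (2.1), and hence
$$d(u,z(w))\le(1+2\delta)r(u).\tag{2.3}$$
Since $T$ meets $B_u$, it follows that
$$d(u,L)\le(1+2\delta)r(u).\tag{2.4}$$
The edges (a) and (b) give
$$d_G(u,v)\le3H\,d(u,v)\quad\text{if $v$ is free, or $u$ and $v$ lie in one enclave.}\tag{2.5}$$
Indeed, if $v$ is free and $u$ is not, edge (b) leads to a free point within $d(u,v)$ of $u$. That point is within $2d(u,v)$ of $v$. The other cases follow directly from Lemma 2.1.

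**Lemma 2.3.** Every point $u$ has a gateway within distance $3(1+2\delta)r(u)$.

*Proof.* If $Q_u$ lies in large cells, take $t\in T\cap Q_u$. Then $z(t)$ is a gateway, and (2.3) applies.

Otherwise $Q_u$ meets at least $q/(2\lambda)\ge2\lambda^2$ cells. At least $\lambda^2$ of them are not cells of landmarks, and so contain enclaves. Some landmark $x$ owns at least $\lambda$ of these enclaves and is therefore a gateway. If $X_z$ is one of them, then
$$d(u,x)\le d(u,z)+d(z,L)\le2d(u,z)+d(u,L).$$
Now apply (2.3) and (2.4). ∎

**Lemma 2.4.** For all $u,v\in P$,
$$d_G(u,v)\le(3+O(\varepsilon))\,d(u,v)+(8+O(\varepsilon))\,r(u).$$

*Proof.* We route through a landmark and bound the two halves separately.

**Claim 2.5.** Every landmark $y$ satisfies $d_G(u,y)\le d(u,y)+(6+O(\varepsilon))r(u)$.

*Proof of claim.* Let $g$ be the gateway chosen for $u$ in (d). By Lemma 2.3 and (2.1), $r(g)=O(r(u))$.

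If $g$ owns at least $\lambda$ enclaves, then $d_G(g,y)=d(g,y)$ by (e). Otherwise some $w\in C_g$ has an edge to $y$ by (f). Both $g$ and $w$ are free, and $d(g,w)\le2\delta r(g)$. Hence
$$d_G(g,y)\le H\,d(g,w)+d(w,y)\le d(g,y)+O(\varepsilon)r(u).$$
In both cases $d_G(u,y)\le2d(u,g)+d(u,y)+O(\varepsilon)r(u)$. Lemma 2.3 completes the proof. ∎

**Claim 2.6.** Some landmark $y$ satisfies $d_G(y,v)\le(1+O(\varepsilon))r(v)$.

*Proof of claim.* Let $z=z(v)$. If $z\in L$, then $z$ and $v$ are free, so $d_G(z,v)\le H\delta r(v)$.

Otherwise let $y=p(z)$, and let $(y,x)$ be the edge (c) into $X_z$. Since $r(z)\le(1+\delta)r(v)$, we have $d(x,z)+d(z,v)\le2\delta r(v)$. By (2.4),
$$d(y,x)\le d(v,L)+d(v,z)+d(z,x)\le(1+4\delta)r(v).$$
The point $v\in C_z$ is either in $X_z$ or free. So (2.5) gives $d_G(x,v)\le6H\delta r(v)$. ∎

Take $y$ from Claim 2.6. Since $d(u,y)\le d(u,v)+d_G(y,v)$, the two claims give
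$$d_G(u,v)\le d(u,v)+(6+O(\varepsilon))r(u)+(2+O(\varepsilon))r(v).$$
The lemma follows from (2.1). ∎

**Lemma 2.7.** Every $u$ satisfies $\mathrm{str}_G(u)\le(11+O(\varepsilon))(n-1)$.

*Proof.* By Lemma 2.4, each far target has stretch at most $11+O(\varepsilon)$. We show that the near targets contribute $O(\varepsilon n)$ in total.

A near target covered by (2.5) has stretch at most $3H$. A near target with $d(u,v)\ge\delta r(u)/8$ has stretch $O(1/\delta)$ by Lemma 2.4. These two kinds contribute $O(q\ell^3)=O(\varepsilon n)$.

Any other near target $v$ lies in an enclave $X_z$ that does not contain $u$, and has $d(u,v)<\delta r(u)/8$. Then
$$d(u,z)<\delta r(u)/8+\delta r(z)/4.$$
With (2.1), this gives $r(u)\le2r(z)$, and therefore $d(u,z)\le\delta r(z)/2$. By (2.2), $z=z(u)$. Thus all remaining targets lie in the single enclave $X=X_{z(u)}$.

Each of them has $d_G(u,v)=O(r(z))$ by Lemma 2.4. Since $u\notin X$, Lemma 2.2 gives $d(u,v)\ge\delta r(z)|X|/(4q\ell)$. Their total stretch is at most
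$$|X|\cdot O(r(z))\cdot\frac{4q\ell}{\delta r(z)|X|}=O(q\ell^4)=O(\varepsilon n).\qquad∎$$

### 2.4 Proof of Stability.

*Proof of Theorem 1.4.* Fix $\alpha>0$, a set $S$, and a deviation $G'$ of $S$. We may assume that every member of $S$ has finite cost in $G'$. Then each $u\in S$ has $\deg_{G'}(u)\ge1$ and $\mathrm{str}_{G'}(u)\ge n-1$.

If $n<4\ell^{26}$, these bounds show that the returned spanner is $\max\{7,H\}$-group-stable. This case covers only finitely many values of $n$, so it is absorbed by the term $O(1/\log n)$.

Otherwise let $h(u)$ be the number of enclaves owned by $u$. A point has at most $7$ edges of kind (a) and one of kind (d). It has at most one edge of kind (b) or (f), because the tails in (f) are free. Kinds (c) and (e) each contribute at most $h(u)$ edges, since $|L|\le\lambda$. Therefore
$$\deg_G(u)\le9+2h(u).\tag{2.6}$$
In particular, $G$ has at most $11n$ edges.

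The only edge of $G$ that enters an enclave from outside is its edge (c). Indeed, edges (a) do not cross the boundary of an enclave, and edges (b), (d), (e) and (f) have free heads.

Let $X$ be an enclave owned by $u\in S$. Since $u\notin X$ and $u$ reaches $X$ in $G'$, some edge of $G'$ enters $X$. Its tail lies in $S$. Otherwise it would also be an edge of $G$, and its tail would be $u$. The enclaves are disjoint, so these entering edges are distinct. Hence
$$\sum_{u\in S}\deg_{G'}(u)\ge\max\Big\{|S|,\ \sum_{u\in S}h(u)\Big\}.$$
By (2.6), $\sum_{u\in S}\deg_G(u)\le11\sum_{u\in S}\deg_{G'}(u)$. By Lemma 2.7, $\mathrm{str}_G(u)\le(11+O(\varepsilon))\,\mathrm{str}_{G'}(u)$ for each $u\in S$. Adding edge costs and stretch costs proves the theorem. ∎

## 3 Equilibria of Small Out-Degree.

### 3.1 Algorithm Description.

Let $k=\lceil n/\alpha\rceil$ and $U=\alpha k$, so that $n\le U\le n+\alpha$. Every strategy costs at least $\alpha+n-1\ge U/2$.

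If $\alpha\le1$, return the complete graph, which is a $2$-NE of out-degree less than $k$. Otherwise, if $n<H^4$, return the graph of Lemma 2.1. It is an $O(1)$-NE because $n$ is bounded. From now on, $k\le n$ and $n\ge H^4$.

In this section the radii $r(u)$ are defined with $q=\lceil n/H\rceil$. Thus at most $n/H$ points are near any given point. Compute the $2$-net, and give each $u$ a *center* $c(u)$ as in (N2). By (N1), the balls $B_c$ of distinct centers are disjoint.

**Types.** For a point $u$ with center $c$, define
$$w_u(v)=\frac1{\max\{d(c,v),r(u)\}},\qquad\Phi(u)=\sum_{v\in P}w_u(v)\,d(c,v)\in[0,n).$$
Since $d(u,c)\le2r(u)$, every $v$ far from $u$ satisfies
$$\frac1{3d(u,v)}\le w_u(v)\le\frac3{d(u,v)}.\tag{3.1}$$
The *type* of $u$ is the pair $(c,\lfloor H\Phi(u)/n\rfloor)$. Each center has at most $H$ types. For each type $\tau$, let $w_\tau$ be the weight function of one fixed member.

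**Lemma 3.1.** Let $u$ have type $\tau$ and center $c$. If $0\le f(v)\le H\,d(c,v)$ for all $v$, then
$$\Big|\sum_v w_u(v)f(v)-\sum_v w_\tau(v)f(v)\Big|\le n.$$

*Proof.* Let $w_\tau=w_{u'}$. The differences $w_u(v)-w_{u'}(v)$ all have the same sign, determined by comparing $r(u)$ with $r(u')$. So the left side is at most $H|\Phi(u)-\Phi(u')|\le n$. ∎

**Slots.** For each type $\tau$ with center $c$, and each $0\le i\le\lceil\log_2H\rceil$, reserve $H$ *helpers* $h^\tau_{i,1},\dots,h^\tau_{i,H}$ in $B_c$. They form the *slot* $(\tau,i)$. A center needs at most $H^3\le q$ helpers, so all helpers can be chosen distinct.

To *fill* the slot with a sequence $\sigma=(s_1,\dots,s_{Hk})$ of points, add the edges $(h^\tau_{i,\lceil t/k\rceil},s_t)$ for all $t$. Given the current graph $G$, define
$$a(s,v)=\min\{d(c,s)+d_G(s,v),\ H\,d(c,v)\},\qquad b(s,v)=w_\tau(v)\,a(s,v),$$
$$\Psi(\sigma)=\sum_{v\in P}\min\Big\{H,\ \min_t\big(\lceil t/k\rceil+b(s_t,v)\big)\Big\}.$$
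We choose sequences with the sampling scheme of [You00].

**Lemma 3.2.** For an integer $m\ge1$, one can compute in deterministic polynomial time a sequence $\sigma$ with
$$\Psi(\sigma)\le(m+1)n+\min_{1\le|S|\le mk}\ \sum_v\min_{s\in S}b(s,v).$$

*Proof.* Solve the linear program that minimizes $\sum_{s,v}b(s,v)x_{sv}$ subject to
$$\sum_sx_{sv}=1\ \text{ for all }v,\qquad0\le x_{sv}\le y_s,\qquad\sum_sy_s=mk.$$
Its value is at most the minimum in the statement. Draw $s_1,s_2,\dots$ independently, choosing $s$ with probability $y_s/(mk)$. Let $\sigma$ consist of the first $Hk$ draws.

Fix $v$, and mark each draw $t$ independently with probability $x_{s_tv}/y_{s_t}$. The first marked index $t^*$ has mean $mk$, and $\Pr[s_{t^*}=s]=x_{sv}$. The term of $v$ in $\Psi$ is at most $\lceil t^*/k\rceil+b(s_{t^*},v)$. This also holds when $t^*>Hk$, because the term is at most $H$. So its expectation is at most $m+1+\sum_sb(s,v)x_{sv}$.

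Each term is a minimum of independent random variables with polynomially many possible values. Its expectation given a prefix of $\sigma$ can therefore be computed in polynomial time. The method of conditional expectations gives the required sequence. ∎

> **Algorithm 3.1: LowDegreeEquilibrium$(P,d,\alpha)$**
>
> 1. Let $G$ be the graph of Lemma 2.1 on $P$.
> 2. Add all edges $(h^\tau_{i,j},h^\tau_{i,j+1})$ and $(h^\tau_{i,1},h^\tau_{i+1,1})$.
> 3. For each $u$ of type $\tau$, add $(u,c(u))$ and $(u,h^\tau_{0,1})$.
> 4. Call an unfilled slot $(\tau,i)$ *ready* if Lemma 3.2, applied to the current $G$ with $m=2^i$, returns $\sigma$ with $\Psi(\sigma)\le9\cdot2^iU$. While some slot is ready, fill it with this $\sigma$.
> 5. Return $G$.

There are at most $n$ slots and each is filled at most once, so the running time is polynomial. Every out-degree is at most $7+2+2+k$.

### 3.2 Proof of Correctness.

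Let $G$ be the final graph. Fix a point $u$ of type $\tau$ with center $c$. Let $R$ be the least cost that $u$ can obtain by deviating alone.

**Lemma 3.3.** If $0\le i\le\lceil\log_2H\rceil$ and $R\le2^iU$, then slot $(\tau,i)$ is filled.

*Proof.* Let $G'$ be an optimal deviation, and let $S$ be the out-neighborhood of $u$ in $G'$. Then $1\le|S|\le2^ik$. Define $a$ from the final graph, and put $f(v)=\min_{s\in S}a(s,v)$.

Every point has $w_u(v)f(v)\le H$, so the near points contribute at most $n$ to $\sum_vw_u(v)f(v)$.

For a far point $v$, a shortest path from $u$ to $v$ in $G'$ consists of an edge into $S$ followed by edges of $G$. Thus $f(v)\le2r(u)+d_{G'}(u,v)$. Using $w_u(v)\le1/r(u)$ and (3.1),
$$w_u(v)f(v)\le2+3\,\frac{d_{G'}(u,v)}{d(u,v)}.$$
Summing and applying Lemma 3.1 gives $\sum_vw_\tau(v)f(v)\le4n+3R$. So Lemma 3.2 returns a sequence with
$$\Psi(\sigma)\le(2^i+5)n+3R\le9\cdot2^iU.$$
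If the slot were unfilled, it would be ready, and the algorithm would not have stopped. ∎

**Lemma 3.4.** If slot $(\tau,i)$ is filled, then $\mathrm{str}_G(u)\le33\cdot2^iU$.

*Proof.* Take $\sigma$, $a$ and $\Psi$ from the moment the slot was filled. Graph distances have not increased since then.

If the term of $v$ in $\Psi$ equals $H$, put $j(v)=H$ and $f(v)=0$. Otherwise let $t$ attain the inner minimum, and put $j(v)=\lceil t/k\rceil$ and $f(v)=a(s_t,v)$. By Lemma 3.1,
$$\sum_v\big(j(v)+w_u(v)f(v)\big)\le\Psi(\sigma)+n\le10\cdot2^iU.\tag{3.2}$$

We claim that every far point $v$ satisfies
$$\frac{d_G(u,v)}{d(u,v)}\le2(i+1)+2j(v)+3w_u(v)f(v).\tag{3.3}$$
If the term of $v$ equals $H$, this follows from Lemma 2.1. Otherwise, by (3.1), it suffices to find a route of length at most $2(i+j(v)+1)r(u)+f(v)$.

- If $f(v)=H\,d(c,v)$, go to $c$ and then follow the spanner.
- If $f(v)<H\,d(c,v)$, go to $h^\tau_{0,1}$, at cost at most $3r(u)$. Continue to $h^\tau_{i,j(v)}$ along $i+j(v)-1$ edges inside $B_c$, each of length at most $2r(u)$. The edge to $s_t$ and a shortest path from $s_t$ to $v$ add at most $r(u)+f(v)$.

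This proves (3.3). The near points contribute at most $n$ to $\mathrm{str}_G(u)$. By (3.2) and $i+1\le2^i$,
$$\mathrm{str}_G(u)\le n+2(i+1)n+30\cdot2^iU\le33\cdot2^iU.\qquad∎$$

*Proof of Theorem 1.5.* If $R\ge HU$, then $\mathrm{str}_G(u)\le Hn\le R$. Otherwise let $i\ge0$ be the least integer with $R\le2^iU$. Then $i\le\lceil\log_2H\rceil$, and $2^iU\le2R$ by minimality and $R\ge U/2$. Lemmas 3.3 and 3.4 give $\mathrm{str}_G(u)\le66R$.

The edge cost of $u$ is at most $\alpha(k+11)\le12U\le24R$. Hence $\mathrm{cost}_G(u)\le90R$. ∎

## 4 Lower Bound Proof.

*Proof of Theorem 1.6.* Partition $P$ into $P_1$ and $P_2$ with $|P_1|=\lceil\sqrt n\rceil$. Points in different parts are at distance $1$, and distinct points in the same part are at distance $2$. Suppose that $G$ is a $\beta$-NE for every $\alpha>0$, where $\beta\le3$.

Each point can obtain finite cost by buying all its edges, so $G$ is strongly connected. The union of an in-tree and an out-tree at one root is a strongly connected spanning subgraph $G_0$ with fewer than $2n$ edges.

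A point $u$ still has finite cost if it keeps only its edges in $G_0$. Letting $\alpha\to\infty$ therefore gives $\deg_G(u)\le3\deg_{G_0}(u)$. So $G$ has fewer than $6n$ edges, and some $u\in P_1$ has out-degree at most $6\sqrt n$.

Every path from $u$ to $P_2$ has odd length. Unless it is a single edge, its length is at least $3$. Thus
$$\mathrm{str}_G(u)\ge3\big(|P_2|-6\sqrt n\big)\ge3\big(n-1-7\sqrt n\big).$$
By buying all its edges, $u$ pays $(1+\alpha)(n-1)$. Letting $\alpha\to0$ gives $\beta\ge3-21\sqrt n/(n-1)$. ∎
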